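\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Quantum Transport Theory for Nonlinear Photonic Networks\\
over Exponentially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the transport theory of driven resonators coupled to
waveguides from linear networks to networks with Kerr nonlinearity.
The resonators hold of order $\bar n$ photons, and the nonlinear
frequency shift may exceed the linewidth. The waveguides may be strongly
coupled, may have power-law memory, and may be at any temperature.
Whenever the classical field is bounded and has an integrable linear
response, we prove that a time-local master equation gives the state of
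the resonators with trace-norm error $O(\bar n^{-1/2})$, uniformly up to
times $e^{c\bar n}$. Explicit corrections reduce the error to any power
of $1/\bar n$ over the same times. The photocurrent in each waveguide,
which is of order $\bar n$, is obtained with absolute error
$O(\bar n^{-1/2})$. The time range is optimal up to the constant in the
exponent: for a bistable cavity coupled to a thermal tight-binding
waveguide, we prove that the description fails at times $e^{C\bar n}$.
As an illustration, we find the current that photon pair creation sends
into a waveguide whose band does not contain the driving frequency.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A photonic network routes light through resonators joined by
waveguides. In photonic crystals the waveguides have narrow bands with
sharp edges, which makes the resonator dynamics non-Markovian. Lei and
Zhang \cite{LZ} solved the transport problem for linear networks. They
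obtained an exact time-local master equation for the driven resonators
and an exact formula for the photocurrent in each waveguide. Exact master
equations are also known for other quadratic models
\cite{HPZ,Zhang12,Ferialdi}. However, bistable switching and frequency
conversion by a pump require a nonlinearity, and the Gaussian integration
behind these solutions is then unavailable.

The usual remedy is to linearize around the classical field. This was
done for a Markovian Kerr cavity by Drummond and Walls \cite{DW}, and for
a Kerr cavity with non-Markovian loss by Sloan, Rivera and
Solja\v{c}i\'c \cite{Sloan}. The procedure comes with no error bound,
and it cannot be valid forever. Large-deviation calculations predict
that a bistable cavity switches after a time exponential in its photon
number $\bar n$ \cite{Dykman}, so the limits $\bar n\to\infty$ and
$t\to\infty$ do not commute \cite{Seibold}.

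One line of rigorous work starts from Hepp's method \cite{Hepp}. It
gives expansions to all orders \cite{HJ,BPPS}, which in general hold up
to the Ehrenfest time, of order $\ln\bar n$. For Lindblad equations with
nondegenerate noise, Hern\'andez, Ranard and Riedel \cite{HRR} proved
correspondence with a Fokker--Planck equation for $t\ll\bar n^{1/2}$,
without assuming stability. Kerr perturbations of Gaussian Lindblad
dynamics have been bounded in terms of the Kerr strength accumulated over
a finite time \cite{Kuo}. Bogoliubov theory holds for all times in a
closed Bose gas whose condensate disperses \cite{NRS}, but the field in
a driven resonator does not disperse.

A second line starts from Maassen's proof that the Dyson series of an
anharmonic oscillator in a heat bath converges uniformly in time
\cite{Maassen,FL}. It allows memory, but requires a small, bounded
anharmonic potential. Maassen and Botvich recently noted that metastable
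states remain outside this theory \cite{MB}. The Kerr interaction is
unbounded, and its most useful states are metastable.

In this paper, we derive a master equation and a photocurrent formula
for Kerr networks with memory, and prove that they are accurate up to
times $e^{c\bar n}$ (Theorems~\ref{t1} and \ref{t2}). Both reduce to the
exact results of Ref.~\cite{LZ} when the nonlinearity is removed. We also
prove that the exponential time scale cannot be exceeded
(Theorem~\ref{t3}). To our knowledge, these are the first error bounds
for such networks that reach this time scale.

The main step is to bound the probability of a large fluctuation without
a Markov property. We do so with an exact kinetic equation for a positive
joint distribution of the present resonator field and a future one. The
distribution is that of a noisy joint measurement \cite{AK}. We test the
equation against a moving front, a device familiar from propagation
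bounds for bosons \cite{FLS}.

The paper is organized as follows. Section~II sets up the model and the
assumptions. Section~III gives the master equation and proves its error
bound. Section~IV treats the photocurrents. Section~V applies the theory
to a Kerr cavity coupled to tight-binding waveguides and proves that the
time range is optimal. Section~VI is a summary. Two appendices treat the
existence of the dynamics and the stability criteria.

\section{MODELING THE NONLINEAR PHOTONIC NETWORKS}

We consider $N$ resonator modes $a=(a_1,\dots,a_N)$ and $M$ waveguides,
and set $\hbar=1$ and $\ep=\bar n^{-1/2}$. In the interaction picture of
the waveguides, the Hamiltonian is
\begin{align}
H(t)={}&a^\dagger\omega(t)a
+\frac{\ep^2}{2}\sum_{ijkl}U_{ijkl}\,a_i^\dagger a_j^\dagger a_ka_l
\notag\\
&+\Big[a^\dagger\!\cdot\!\Big(\frac{f(t)}{\ep}
+\sum_\alpha b^{\rm in}_\alpha(t)\Big)+{\rm H.c.}\Big],
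\label{H}
\end{align}
where $b^{\rm in}_{\alpha i}(t)=\sum_kV_{i\alpha k}(t)
e^{-i\omega_{\alpha k}t}c_{\alpha k}$ and the sum over $k$ may be an
integral. The matrix $\omega$ is Hermitian, and
$U_{ijkl}=U_{jikl}=U_{klij}^*$. For $U=0$ this is the model of
Ref.~\cite{LZ}. The scaling in Eq.~(\ref{H}) keeps the nonlinear
frequency shift of order one as $\ep\to0$.

The waveguides are initially thermal, with occupations $n_\alpha$. They
enter through the kernels
\begin{align}
g_{\alpha ij}(t,s)&=[b^{\rm in}_{\alpha i}(t),
b^{{\rm in}\dagger}_{\alpha j}(s)],\notag\\
\tilde g_{\alpha ij}(t,s)&=\langle b^{{\rm in}\dagger}_{\alpha j}(s)
b^{\rm in}_{\alpha i}(t)\rangle ,
\end{align}
with sums $g=\sum_\alpha g_\alpha$ and $\tilde g=\sum_\alpha\tilde
g_\alpha$. These kernels, $f$ and $\omega$ are assumed continuous. For
constant couplings, $g_\alpha$ and $\tilde g_\alpha$ are the Fourier
transforms $\int\frac{d\omega}{2\pi}e^{-i\omega(t-s)}(\cdot)$ of the
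spectral density $J_\alpha$ and of $J_\alpha n_\alpha$.

The resonators start in the state $\hat D(y_0/\ep)\varrho_{\rm in}\hat
D^\dagger(y_0/\ep)$, uncorrelated with the waveguides, where $\hat D$ is
the displacement operator. We write $a_j=(q_j+ip_j)/\sqrt2$ and
$x=(q,p)$, so that $[x_a,x_b]=i\Omega_{ab}$.

A thermal state is a Gaussian mixture of coherent states
\cite{Glauber}. We may therefore put the waveguides in the vacuum and
add to $b^{\rm in}_\alpha$ a classical circular Gaussian noise
$\zeta_\alpha$ with covariance $\tilde g_\alpha$. We treat the noise
sample as a further degree of freedom and purify $\varrho_{\rm in}$. The
whole network is then described by a state vector, whose evolution is
constructed in Appendix~A.

The classical field $y(t)$ solves
\begin{align}
i\dot y_i={}&(\omega y)_i+\sum_{jkl}U_{ijkl}y_j^*y_ky_l+f_i\notag\\
&-i\int_0^t[g(t,s)y(s)]_i\,ds,\qquad y(0)=y_0 .
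\label{cl}
\end{align}
A perturbation $\phi$ introduced at time $s$ obeys
\begin{equation}
i\dot\phi=A(t)\phi+B(t)\phi^*-i\int_s^tg(t,\tau)\phi(\tau)\,d\tau ,
\label{lin}
\end{equation}
where $A_{ik}=\omega_{ik}+2\sum_{jl}U_{ijkl}y_j^*y_l$ and
$B_{ij}=\sum_{kl}U_{ijkl}y_ky_l$. We write its solution as
\begin{equation}
\phi(t)=R(t,s)\phi(s)=u(t,s)\phi(s)+v(t,s)\phi^*(s).
\end{equation}
The symbol $R$ also denotes the corresponding real matrix acting on
quadratures.

We assume that there is a constant $\Gamma$ such that, for all
$t\ge s\ge0$,
\begin{enumerate}
\item[(A1)] $|f(t)|$, $\|g_\alpha(t,t)\|$, $\|\tilde g_\alpha(t,t)\|$ and
$\int_0^t\|g_\alpha(t,s)\|ds$ are at most $\Gamma$;
\item[(A2)] $\tr(\varrho_{\rm in}e^{k\cdot x})\le\Gamma e^{\Gamma|k|^2}$
for all real $k$;
\item[(A3)] $|y(t)|$, $\|R(t,s)\|$ and $\int_0^t\|R(t,s)\|ds$ are at
most $\Gamma$.
\end{enumerate}
Assumption (A2) holds for Gaussian states, Fock states and cat states of
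fixed size. Assumption (A3) says that the classical motion is stable.
Below, $C$ and $c$ are positive constants that depend only on $N$, $M$,
$U$ and $\Gamma$. Any further dependence is shown by a subscript.

For constant $\omega$ and $V$, (A3) is easy to check. Let
$y_*e^{-i\omega_dt}$ solve Eq.~(\ref{cl}) for a monochromatic drive,
with the memory integral extended to $-\infty$. In the rotating frame,
Eq.~(\ref{lin}) is then a convolution equation. We call $y_*$
\emph{stable} if the determinant of its Laplace transform has no zero in
the closed right half-plane.

\begin{proposition}\label{p1}
(i) If a solution of Eq.~(\ref{cl}) satisfies (A3), then so do the
solutions for all sufficiently small changes of $y_0$ and of $f$ in the
supremum norm, with a common constant. The change of $y$ is uniformly
bounded by a multiple of the change of the data.

(ii) Let $\omega$ and $V$ be constant and $g$ integrable. If $y$ is
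bounded and $e^{i\omega_dt}y(t)$ tends to a stable $y_*$, then (A3)
holds. If $Y$ is a bounded path with stable limits at $\pm\infty$, then
(A3) holds for $y(t)=e^{-i\omega_dt}Y(t-\tau)$ with a constant
independent of $\tau$.
\end{proposition}

The proof is in Appendix~B. In particular, if $y_*=0$ is stable, then
all drives below a fixed amplitude are allowed, whatever their waveform.

\section{MASTER EQUATION FOR DRIVEN NONLINEAR RESONATORS}

\subsection{The master equation and its accuracy}

We displace $a$ by $y(t)/\ep$, and each waveguide mode by the classical
field that $y/\ep$ has radiated into it. By Eq.~(\ref{cl}), the
Hamiltonian becomes $H_2+W$ up to a scalar, where
\begin{align}
H_2&=a^\dagger Aa+\Big[\tfrac12a^\dagger Ba^\dagger
+\sum_\alpha a^\dagger\!\cdot b^{\rm in}_\alpha+{\rm H.c.}\Big],
\label{H2}\\
W&=\sum_{ijkl}\Big[\ep\big(U_{ijkl}y_l\,a_i^\dagger a_j^\dagger a_k
+{\rm H.c.}\big)\notag\\
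&\qquad\qquad+\tfrac{\ep^2}{2}U_{ijkl}a_i^\dagger a_j^\dagger a_ka_l\Big].
\label{W}
\end{align}
From now on, time arguments on operators refer to the Heisenberg
evolution under $H_2$. This evolution is linear:
\begin{align}
a(t)&=R(t,0)a+\sum_\alpha\int_0^tR(t,s)[-ib^{\rm in}_\alpha(s)]\,ds,
\label{at}\\
b_\alpha(t)&=b^{\rm in}_\alpha(t)-i\int_0^tg_\alpha(t,s)a(s)\,ds .
\label{bt}
\end{align}
Here $b_\alpha$ is the field of waveguide $\alpha$ at the resonators,
and $b^{\rm in}_\alpha$ keeps its earlier meaning. The exact state in
this picture obeys
\begin{equation}
i\dot\Phi(t)=W(t)\Phi(t),\qquad\Phi(0)=\Phi_{\rm in}.
\label{Phi}
\end{equation}
We write $\langle\cdot\rangle_G$ for expectations in $\Phi_{\rm in}$.

Let $\varrho_G(t)$ be the resonator state produced by $H_2$ alone. By
Eq.~(\ref{at}), its characteristic function
$\chi_t(k)=\tr(e^{ik\cdot x}\varrho_G)$ is
\begin{align}
\chi_t(k)&=\chi_0\big(R^T(t,0)k\big)\,e^{-k\cdot\mathsf N(t)k/2},
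\label{chi}\\
\mathsf N(t)&=\int_0^t\!\!\int_0^tR(t,s)\mathsf C(s,s')R^T(t,s')\,ds\,ds',
\notag
\end{align}
where $\mathsf C$ is the real $2N\times2N$ form of the complex matrix
$\tilde g+g/2$. Differentiation gives
$\dot\chi=k\cdot\mathsf K\nabla\chi-\frac12(k\cdot\mathsf Dk)\chi$, with
\begin{equation}
\mathsf K=\dot R(t,0)R^{-1}(t,0),\quad
\mathsf D=\dot{\mathsf N}-\mathsf{KN}-\mathsf{NK}^T .
\end{equation}
Put $\check x=\Omega x$. Since
$[e^{ik\cdot x},\check x_a]=-k_ae^{ik\cdot x}$, this is the time-local
master equation
\begin{align}
\frac{d\varrho_G}{dt}={}&-\frac i2\sum_{ab}\mathsf K_{ab}
[\check x_a,\{x_b,\varrho_G\}]\notag\\
&-\frac12\sum_{ab}\mathsf D_{ab}[\check x_a,[\check x_b,\varrho_G]].
\label{ME}
\end{align}
At times when $R(t,0)$ is singular, Eq.~(\ref{chi}) still defines
$\varrho_G$. Equations of this form are standard for quadratic models
\cite{HPZ,Ferialdi}. For $U=0$ we have $W=0$, and Eq.~(\ref{ME}) is the
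exact equation of Ref.~\cite{LZ} in the displaced frame. Our result is
its accuracy for $U\ne0$.

For an operator $O$, define the Dyson terms
\begin{equation}
\langle O\rangle^{(k)}=i^k\!\int\!\big\langle[W(s_k),\dots
[W(s_1),O(t)]\dots]\big\rangle_G\,d^ks ,
\label{dyson}
\end{equation}
integrated over $t>s_1>\dots>s_k>0$. For resonator operators we write
$\langle O\rangle^{(k)}=\tr(O\varrho^{(k)})$, so that
$\varrho^{(0)}=\varrho_G$. Let $\rho(t)$ be the exact reduced density
matrix of Eq.~(\ref{H}), and let
$\varrho(t)=\hat D^\dagger(y/\ep)\rho(t)\hat D(y/\ep)$.

\begin{theorem}\label{t1}
Assume (A1)--(A3). There are $c,\ep_0>0$ such that, for all
$\ep\le\ep_0$, all $p\ge0$ and all $0\le t\le e^{c/\ep^2}$,
\begin{equation}
\Big\|\varrho(t)-\sum_{k=0}^p\varrho^{(k)}(t)\Big\|_1\le C_p\,\ep^{p+1}.
\label{main}
\end{equation}
In particular, $\|\varrho-\varrho_G\|_1\le C\ep$. The same bound holds
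for $\langle\Phi(t)|O(t)|\Phi(t)\rangle-\sum_{k\le p}\langle
O\rangle^{(k)}$ when $O$ is a product of at most two quadratures of $a$
and the $b_\alpha$.
\end{theorem}

The constant $c$ does not depend on $p$. The proof occupies the next
three subsections. We first cut off $W$ at amplitudes of order $1/\ep$.
We then show that the cutoff is reached with exponentially small
probability at every time, and finally we remove it.

\subsection{An exact kinetic equation}

A \emph{linear field} is a self-adjoint operator $X=e\cdot x+X_E$, where
$e$ is a real vector and $X_E$ is linear in the initial waveguide
operators and the noise. Define the real vector $r_X(s)$ by
$[X,x(s)]=ir_X(s)$, and set
\begin{equation}
\|X\|_t=|e|+\|X_E\Phi_{\rm in}\|+\int_0^t|r_X(s)|\,ds .
\end{equation}
If we solve the Heisenberg equations starting from time $s$, the source
terms commute with $x(s)$. Hence, for $t\ge s$,
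\begin{align}
[x(t),x^T(s)]&=iR(t,s)\Omega,\notag\\
[b_\alpha(t),x(s)]&=-i\int_s^tg_\alpha(t,\tau)[a(\tau),x(s)]\,d\tau .
\label{comm}
\end{align}
By Eqs.~(\ref{at}), (\ref{bt}), (\ref{comm}), (A1) and (A3), there is a
constant $\Gamma_1$ such that every quadrature $X$ of $a(t)$ or
$b_\alpha(t)$ has $\|X\|_t\le\Gamma_1$.

Let $\mathcal A_t$ be the set of linear fields with
$\|X\|_t\le\Gamma_1$. It is convex and symmetric, and
$\mathcal A_t\subset\mathcal A_s$ for $s\le t$. The commutator of two
fields in $\mathcal A_0$ is bounded by $2\Gamma_1^2$, so $|r_X(s)|\le C$
for all $s$. Since $X_E$ is a centered Gaussian variable, (A2) gives
\begin{equation}
\langle e^{\lambda X}\rangle_G\le Ce^{C\lambda^2},\qquad
X\in\mathcal A_0,\ \lambda\in\mathbb R .
\label{subg}
\end{equation}

The fields $x(s)$ and $X$ do not commute, but they can be measured
jointly with added noise. Add to them auxiliary fields with the opposite
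commutator matrix, in a centered Gaussian state of covariance
$\sigma^2\mathbf 1$. Such a state exists once $\sigma^2$ exceeds half
the norm of the commutator matrix. We fix one $\sigma$ that works for
all $s$ and all $X\in\mathcal A_0$. The sums commute. In any state they
define classical random variables $z\in\mathbb R^{2N}$ and
$Z\in\mathbb R$ with
\begin{equation}
\E\,e^{ik\cdot z+i\kappa Z}=e^{-\sigma^2(|k|^2+\kappa^2)/2}
\big\langle e^{ik\cdot x(s)+i\kappa X}\big\rangle .
\label{joint}
\end{equation}
The law of $z$ does not depend on $X$. The law of $Z$ is that of $X$
convolved with a Gaussian of variance $\sigma^2$.

Let $\Op_s(F)$ be the expectation of $F(z)$ over the auxiliary fields
only. It is an operator on the network, and
\begin{align}
\Op_s(e^{ik\cdot z})&=e^{-\sigma^2|k|^2/2}e^{ik\cdot x(s)},\notag\\
[X,\Op_s(F)]&=i\,\Op_s(r_X\cdot\nabla F),\notag\\
\|\Op_s(F)\Psi\|^2&\le\E_\Psi|F(z)|^2 .
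\label{op}
\end{align}
The last line holds because taking a partial expectation in a purified
auxiliary state is a contraction.

We have $W(s)=\Op_s(w)$, where $w$ is obtained by applying
$\exp[-(\sigma^2/2+1/4)\nabla^2]$ to the classical polynomial in
Eq.~(\ref{W}). Thus $w=\ep w_3+\ep^2w_4$, where $w_j$ has degree at most
$j$ and coefficients bounded by $C$. We leave the dependence on $s$
implicit.

Fix a smooth function $0\le\vartheta\le1$ that equals one for $|z|\le1$
and vanishes for $|z|\ge2$. For a constant $\delta\in[\ep,1]$ to be
chosen below, put
\begin{equation}
L=\delta/\ep,\qquad\varphi(z)=w(z)\,\vartheta(z/L).
\end{equation}
The product rule gives, with constants independent of $\delta$,
\begin{equation}
|\nabla^j\varphi|\le C_j\,\ep L^{3-j},\qquad
|\nabla\varphi(z)|\le C\delta(1+|z|).
\label{phib}
\end{equation}
The cutoff dynamics is defined by
\begin{equation}
i\dot\Phi_L(s)=\Op_s(\varphi)\Phi_L(s),\qquad\Phi_L(0)=\Phi_{\rm in}.
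\end{equation}
By Eq.~(\ref{op}), its generator and all iterated commutators of the
generator with linear fields are bounded. Its Dyson series therefore
shows that $\Phi_L(s)$ lies in the domain of every product of linear
fields, with bounds that are locally uniform in $s$. Let $\E_s$ and
$\mathbb P_s$ refer to the law (\ref{joint}) in the state $\Phi_L(s)$.

\begin{lemma}\label{l1}
Fix $X\in\mathcal A_0$ and write $r=r_X(s)$. Then
\begin{equation}
\frac{d}{ds}\E_se^{i\kappa Z}=\E_s\Big[i\kappa e^{i\kappa Z}\!
\int_{-1/2}^{1/2}\!r\cdot\nabla\varphi(z+\theta\kappa r)\,d\theta\Big].
\label{kin}
\end{equation}
\end{lemma}

\begin{proof}
The left side is $ie^{-\sigma^2\kappa^2/2}
\langle[\Op_s(\varphi),e^{i\kappa X}]\rangle$. The Weyl relations give
\[
[e^{ik\cdot x(s)},e^{i\kappa X}]=e^{ik\cdot x(s)+i\kappa X}
\big(e^{i\kappa k\cdot r/2}-e^{-i\kappa k\cdot r/2}\big).
\]
Expand $\varphi$ in a Fourier integral and use Eq.~(\ref{joint}). The
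result is
$i\,\E_s\,e^{i\kappa Z}[\varphi(z+\kappa r/2)-\varphi(z-\kappa r/2)]$,
which equals the right side.
\end{proof}

\subsection{Confinement of the fluctuations}

\begin{lemma}\label{l2}
If $\delta$ is a sufficiently small constant and $\ep$ is sufficiently
small, then for all $s\ge0$
\begin{equation}
P(s):=\mathbb P_s(|z|>L/2)\le Ce^{-cL^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian density and $G$ its distribution
function. Since
\[
G(Z)-G(0)=\int\frac{d\kappa}{2\pi}\,e^{-\kappa^2/2}\,
\frac{e^{i\kappa Z}-1}{i\kappa},
\]
Lemma~\ref{l1} gives $\frac{d}{ds}\E_sG(Z-\ell)=\E_s\Lambda(z,Z-\ell)$
for constant $\ell$, where
\[
\Lambda(z,Z)=\int\frac{d\kappa}{2\pi}e^{-\kappa^2/2+i\kappa Z}\!
\int_{-1/2}^{1/2}\!r\cdot\nabla\varphi(z+\theta\kappa r)\,d\theta .
\]
We claim that
\begin{equation}
|\Lambda|\le C_1|r|\big[\delta L\,\gamma(Z)+e^{-cL^2}
+\ep\,\mathbf 1_{|z|>L/2}\big],
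\label{Lam}
\end{equation}
with $C_1$ and $c$ independent of $\delta$.

Suppose first that $|z|>L/2$. Expand $\nabla\varphi$ in
$\theta\kappa r$. The linear term integrates to zero, and
$|\nabla^3\varphi|\le C\ep$. Hence
$\Lambda=\gamma(Z)\,r\cdot\nabla\varphi(z)+O(\ep|r|)$. As
$|\nabla\varphi|\le C\delta L$, the claim follows.

Suppose next that $|z|\le L/2$. Then $\varphi=w$ near
$z+\theta\kappa r$ unless $|\kappa||r|\ge L$, which requires
$|\kappa|\ge cL$. Both gradients are bounded there by
$C(L+|\kappa|)^3$. Replacing $\varphi$ by $w$ therefore costs
$O(|r|e^{-cL^2})$. Because $w$ has degree at most four, the remaining
integral is exactly
\[
\gamma(Z)\,r\cdot\nabla w(z)
-\tfrac1{24}\gamma''(Z)\,(r\cdot\nabla)^3w(z).
\]
Here $|\nabla w|\le C\delta L$, $|\nabla^3w|\le C\ep$ and
$|\gamma''|\le L^2\gamma+Ce^{-L^2/4}$. Since $\ep L^2=\delta L$,
Eq.~(\ref{Lam}) follows.

Now fix $t$ and take $X=\pm x_j(t)$. Put $L'=L/(2\sqrt{2N})$, and let
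the front move as
\[
\ell(s)=L'/2+C_1\delta L\int_0^s|r_X(\tau)|\,d\tau .
\]
The integral is at most $\Gamma_1$ for $s\le t$. We can thus choose
$\delta$ so that $\ell(t)\le L'$. The motion of the front contributes
$-\dot\ell\,\E_s\gamma(Z-\ell)$, which absorbs the first term of
Eq.~(\ref{Lam}). Therefore
\[
\frac{d}{ds}\E_sG\big(Z-\ell(s)\big)\le
C_1|r_X(s)|\big[e^{-cL^2}+\ep P(s)\big].
\]
At $s=0$ the expectation is at most $Ce^{-cL^2}$, by Eq.~(\ref{subg})
and the Chernoff bound. At $s=t$, the variable $Z$ has the law of
$\pm z_j$, so the expectation is at least
$\frac12\mathbb P_t(\pm z_j>L')$. If $|z|>L/2$, one of the $4N$ numbers
$\pm z_j$ exceeds $L'$. Summing over them gives
\[
P(t)\le Ce^{-cL^2}+C\ep\sup_{s\le t}P(s).
\]
Since $P\le1$, we may take the supremum over $t$ and absorb the last
term when $C\ep\le1/2$.
\end{proof}

\begin{lemma}\label{l3}
For a sufficiently small constant $\delta$, independent of $m$, and all
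$X_1,\dots,X_m\in\mathcal A_s$,
\begin{equation}
\|X_1\cdots X_m\Phi_L(s)\|\le C_m .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating Eq.~(\ref{kin}) at $\kappa=0$ gives, for any polynomial
$F$,
\[
\frac{d}{ds}\E_sF(Z)=\sum_{j\ {\rm odd}}\frac{(-1/4)^{(j-1)/2}}{j!}\,
\E_s\big[F^{(j)}(Z)(r\cdot\nabla)^j\varphi\big].
\]
Let $\mu(s)=(1+\E_sZ^{2m})^{1/2m}$, and let
$\mathcal M(t)$ be the supremum over $s\le t$ of
$[\E_s(1+|z|)^{2m}]^{1/2m}$. This supremum is finite. Take $F=Z^{2m}$.
We bound the term $j=1$ by H\"older's inequality and the second estimate
in Eq.~(\ref{phib}), and the other terms by the first estimate. For
$s\le t$ this gives
\[
\dot\mu(s)\le|r_X(s)|\,\big[C\delta\mathcal M(t)+C_m\big].
\]
The constant $C$ is independent of $m$, because the factor $2m$ in $F'$
cancels on taking the root. By Eq.~(\ref{subg}), $\mu(0)\le C_m$. Hence
\begin{equation}
\mu(s)\le C_m+C\Gamma_1\delta\mathcal M(t),\qquad X\in\mathcal A_s .
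\label{mu}
\end{equation}
Choose $X=x_j(s)$ and sum over $j$. We obtain
$\mathcal M\le C_m+C\delta\mathcal M$, so $\mathcal M\le C_m$ for small
$\delta$. Equation~(\ref{mu}) now bounds $\E_sZ^{2m}$, and with it
$\|X^m\Phi_L(s)\|^2$, for every $X\in\mathcal A_s$.

The symmetrized product of $X_1,\dots,X_m$ is a linear combination of
the powers $(\sum_j\pm X_j/m)^m$, whose bases lie in $\mathcal A_s$.
Reordering it produces shorter products with bounded coefficients.
Induction on $m$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Fix $\delta$ as in Lemmas~\ref{l2} and \ref{l3}. The cutoff state solves
Eq.~(\ref{Phi}) up to a residual:
\[
i\dot\Phi_L=W\Phi_L-\Delta_L,\qquad
\Delta_L=\Op_s(w-\varphi)\Phi_L .
\]
By Eq.~(\ref{op}) and the two lemmas,
\[
\|\Delta_L\|^2\le(\E_sw^4)^{1/2}P(s)^{1/2}\le Ce^{-c/\ep^2}.
\]
Let $Q$ be a product of $m$ fields in $\mathcal A_s$. Commuting these
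fields through $\Op_s(\varphi)$ and using Eq.~(\ref{phib}) and
Lemma~\ref{l3} gives $\|Q^\dagger Q\Delta_L\|\le C_m\ep^{-2}$. Since
$\|Q\Delta_L\|^2\le\|\Delta_L\|\|Q^\dagger Q\Delta_L\|$, it follows that
\begin{equation}
\|Q\Delta_L(s)\|\le C_me^{-c/\ep^2},
\label{res}
\end{equation}
with $c$ independent of $m$. As $W$ is symmetric,
$\frac{d}{ds}\|\Phi-\Phi_L\|^2\le2\|\Phi-\Phi_L\|\|\Delta_L\|$. Hence
\begin{equation}
\|\Phi(t)-\Phi_L(t)\|\le Ct\,e^{-c/\ep^2}.
\label{cmp}
\end{equation}

Next let $O$ be a resonator operator with $\|O\|\le1$. Denote the
$k$-fold commutator in Eq.~(\ref{dyson}) by $O_k$, understood as a
quadratic form. Let $h(s)$ be the sum of $|r_X(s)|$ over all quadratures
$X$ of $a(t)$ and the $b_\alpha(t)$, so that $\int_0^th\le C$.

We claim that $O_k$ is a sum of at most $C_k$ terms
$\lambda\,Q\,O(t)\,Q'$. Here $Q$ and $Q'$ are products of at most $4k$
quadratures at the times $t,s_1,\dots,s_k$, and
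\begin{equation}
|\lambda|\le C_k\ep^k\prod_{j=1}^k
\Big[h(s_j)+\sum_{i=1}^{j-1}\|R(s_i,s_j)\|\Big].
\label{tree}
\end{equation}
This follows by induction from the Leibniz rule. In a commutator with
$W(s_j)$, one factor $x_l(s_j)$ is commuted either with a field in $Q$
or $Q'$, or with $O(t)$. The first case gives a number controlled by
Eq.~(\ref{comm}). For the second case, choose $\beta_{ln}$ so that
$x_l(s_j)-\sum_n\beta_{ln}x_n(t)$ commutes with all of $x(t)$. Then
$|\beta_{ln}|\le h(s_j)$, and this difference also commutes with $O(t)$.
Thus
\[
[x_l(s_j),O(t)]=\sum_n\beta_{ln}\,[x_n(t),O(t)],
\]
which proves the claim. No smoothness of $O$ is needed.

Integrate Eq.~(\ref{tree}) first over $s_k$, then over $s_{k-1}$, and so
on. By (A3), the result is at most $C_k\ep^k$ for every $t$. All fields
in $Q$ and $Q'$ belong to $\mathcal A_s$ for $s\le s_k$, so
Lemma~\ref{l3} bounds their action on $\Phi_L(s)$. In particular,
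$\|\varrho^{(k)}\|_1\le C_k\ep^k$ at all times.

Now iterate
\[
\frac{d}{ds}\langle O_k\rangle_{\Phi_L(s)}
=i\langle[W(s),O_k]\rangle_{\Phi_L(s)}+\text{residual terms}
\]
for $k=0,\dots,p$. The initial values give the terms (\ref{dyson}). The
remainder contains $O_{p+1}$ in the state $\Phi_L(s_{p+1})$ and is at
most $C_p\ep^{p+1}$. By Eq.~(\ref{res}), the residual terms contribute
at most $C_pte^{-c/\ep^2}$. Together with Eq.~(\ref{cmp}), and after
taking the supremum over $O$, this bounds the left side of
Eq.~(\ref{main}) by $C_p(\ep^{p+1}+te^{-c/\ep^2})$.

If $O$ is a product of at most two quadratures, we include its factors
in $Q$ and repeat the argument. The only change is in passing from
$\Phi_L$ to $\Phi$, which costs
\[
\|\Phi-\Phi_L\|\,\big(\|O\Phi\|+\|O^\dagger\Phi_L\|\big)
\le C(1+t)^3\ep^{-2}e^{-c/\ep^2}
\]
by Eq.~(\ref{crude}). For $t\le e^{c/4\ep^2}$, all the exponential error
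terms are at most $C_p\ep^{p+1}$. Renaming $c$ proves the theorem.
\qed

The proof also shows how accurate the linear theory is for a weakly
nonlinear device. Let the physical drive $f/\ep$ stay bounded, let
$y_0=0$, and suppose that the linear network satisfies (A3). Take for
$y$ the solution with $U=0$, and keep the whole Kerr term in $W$. All
coefficients of $w$ are then $O(\ep^2)$, and $\ep^k$ becomes $\ep^{2k}$
in Eq.~(\ref{tree}). The master equation of Ref.~\cite{LZ} thus has an
error of the order of the Kerr constant $\ep^2U$, up to times
$e^{c/\ep^2}$.

\section{PHOTONIC TRANSPORT IN NONLINEAR NETWORKS}

\subsection{Photocurrent in each waveguide channel}

The photocurrent $I_\alpha$ is the rate of change of the photon number
in waveguide $\alpha$. By Eq.~(\ref{H}) it is
$-2\,{\rm Im}\langle a^\dagger\cdot b_\alpha\rangle$ in the original
frame. In the displaced frame,
\begin{equation}
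I_\alpha=-2\,{\rm Im}\big\langle(y/\ep+a)^\dagger\cdot
(b^{\rm cl}_\alpha/\ep+b_\alpha)\big\rangle_{\Phi(t)},
\label{Iex}
\end{equation}
where $b^{\rm cl}_\alpha(t)=-i\int_0^tg_\alpha(t,s)y(s)ds$.

Linearization alone does not give this current to order one, because an
$O(\ep)$ shift of $\langle a\rangle$ is multiplied by $1/\ep$. We
therefore introduce the corrected mean field
\begin{align}
m(t)&=\langle a(t)\rangle_G+\ep\int_0^tR(t,s)[-i\Xi(s)]\,ds,\\
\Xi_i&=\sum_{jkl}U_{ijkl}\big(y_j^*\langle a_ka_l\rangle_G
+2y_l\langle a_j^\dagger a_k\rangle_G\big),\notag
\end{align}
and the correlation function
\begin{align}
\mathcal G_{ij}(s,t)={}&\ep^{-2}y_i(s)y_j^*(t)
+\langle a_j^\dagger(t)a_i(s)\rangle_G\notag\\
&+\ep^{-1}\big[m_i(s)y_j^*(t)+y_i(s)m_j^*(t)\big].
\end{align}
All of these are determined by $y$, $R$, the kernels and the first two
moments of $\varrho_{\rm in}$, through Eq.~(\ref{at}).

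\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1}, uniformly for
$0\le t\le e^{c/\ep^2}$,
\begin{align}
I_\alpha(t)=2\,{\rm Re}\int_0^t&{\rm Tr}\big[g_\alpha(t,s)
\mathcal G(s,t)\notag\\
&-\tilde g_\alpha(t,s)u^\dagger(t,s)\big]ds+O(\ep).
\label{I}
\end{align}
Inserting the Dyson terms up to order $p$ into Eq.~(\ref{Iex}) gives the
current with error $O(\ep^p)$.
\end{theorem}

\begin{proof}
The last statement is Theorem~\ref{t1} applied to Eq.~(\ref{Iex}). For
Eq.~(\ref{I}), use that theorem with $p=1$ on the linear terms and with
$p=0$ on the quadratic term. We have
$\langle[a(s),W(s)]\rangle_G=\ep\,\Xi(s)+O(\ep^2)$. Equation~(\ref{comm})
then gives $\langle a\rangle_\Phi=m+O(\ep^2)$ and
$\langle b_\alpha\rangle_\Phi=-i\int_0^tg_\alpha m\,ds+O(\ep^2)$.
Insert Eq.~(\ref{bt}) in the quadratic term. Its memory part completes
$\mathcal G$. Its other part is
\[
\langle a^\dagger(t)\cdot b^{\rm in}_\alpha(t)\rangle_G
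=i\int_0^t{\rm Tr}[\tilde g_\alpha(t,s)u^\dagger(t,s)]\,ds
\]
by Eq.~(\ref{at}), which gives the last term.
\end{proof}

\subsection{Relation to the Keldysh Green function technique}

Equation~(\ref{I}) has the form of the Keldysh current formula
\cite{JWM,LZ}, with $\mathcal G$ and $u^\dagger$ in the roles of the
lesser and advanced Green functions. For $U=0$ the error vanishes, and
we recover the photocurrent of Ref.~\cite{LZ}. For an interacting system
the Keldysh formula is exact but not closed, since it contains unknown
Green functions. Theorem~\ref{t2} closes it with a controlled error. The
terms (\ref{dyson}) are those of the Keldysh expansion about the
classical field, so Theorem~\ref{t1} shows that this expansion is
asymptotic uniformly over exponentially long times.

\section{ANALYTICAL ILLUSTRATION}

\subsection{Stationary transport through a Kerr cavity}

Take one cavity of frequency $\omega_c$ with constant couplings, and
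work in the frame rotating at $\omega_d$. Let $J=\sum_\alpha J_\alpha$
and $\Delta=\omega_c-\omega_d$, and let
$\Sigma(\nu)=-i\int_0^\infty g(t)e^{i\nu t}dt$, with $g$ taken in this
frame. A stationary field satisfies
\begin{equation}
[\Delta+U|y_*|^2+\Sigma(0)]\,y_*=-f_0 .
\label{stat}
\end{equation}
Put $d(\nu)=\nu-\Delta-2U|y_*|^2-\Sigma(\nu)$ and
$\bar d(\nu)=d(-\nu^*)^*$. The field is stable when
\begin{equation}
\mathcal D(\nu)=d(\nu)\bar d(\nu)-U^2|y_*|^4
\end{equation}
has no zero for ${\rm Im}\,\nu\ge0$.

Let $\varrho_{\rm in}$ be the vacuum and $y_0=y_*$. Choose the drive
\begin{equation}
f(t)=f_0-iy_*\int_t^\infty g(\tau)\,d\tau .
\label{prep}
\end{equation}
Its decaying second term makes $y(t)=y_*$ an exact solution.

For stable $y_*$, the response $R$ is integrable and decays
(Appendix~B). Equation~(\ref{at}) therefore approaches the stationary
solution, whose Fourier components are
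\[
a_\nu=\big[\bar d(\nu)\,b^{\rm in}_\nu
+Uy_*^2\,(b^{\rm in}_{-\nu})^\dagger\big]/\mathcal D(\nu),
\]
with $b^{\rm in}=\sum_\alpha b_\alpha^{\rm in}$. Likewise $m(t)/\ep$
tends to a limit $m_\infty$.

Let a superscript $\pm$ denote evaluation at $\omega_d\pm\nu$. The
spectrum of $\langle a^\dagger a\rangle_G$ is
\[
S=|\mathcal D|^{-2}\sum_\beta\big[|\bar d|^2J_\beta^+n_\beta^+
+U^2|y_*|^4J_\beta^-(1+n_\beta^-)\big].
\]
The terms of Eq.~(\ref{I}) that contain neither $y$ nor $m$ tend to
$\int\frac{d\nu}{2\pi}J_\alpha^+[S+2n_\alpha^+{\rm Im}(\bar d/\mathcal
D)]$. Since ${\rm Im}\,d=J^+/2$ and ${\rm Im}\,\bar d=-J^-/2$, we have
$2\,{\rm Im}(\bar d/\mathcal D)=(U^2|y_*|^4J^--|\bar d|^2J^+)/|\mathcal
D|^2$. The stationary current is thus
\begin{align}
I^{\rm st}_\alpha={}&J_\alpha(\omega_d)\big[\ep^{-2}|y_*|^2
+2\,{\rm Re}(y_*^*m_\infty)\big]\notag\\
&+\sum_\beta\int\frac{d\nu}{2\pi}\frac{J_\alpha^+}{|\mathcal D|^2}
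\Big[|\bar d|^2J_\beta^+(n_\beta^+-n_\alpha^+)\notag\\
&\qquad+U^2|y_*|^4J_\beta^-(1+n_\alpha^++n_\beta^-)\Big].
\label{Ist}
\end{align}
The three lines describe coherent transmission, Landauer transport of
thermal photons, and pair creation. For $t\le e^{c/\ep^2}$, the exact
current differs from Eq.~(\ref{Ist}) by
$O(\ep+\ep^{-2}\int_t^\infty|g_\alpha|)$, plus a term that is
independent of $\ep$ and vanishes as $t\to\infty$.

\subsection{Two tight-binding waveguides}

A semi-infinite coupled-resonator waveguide has the spectral density
\cite{LZ}
\begin{equation}
J_\alpha(\omega)=\eta^2\sqrt{4\xi^2-(\omega-\omega_\alpha)^2}
\label{J}
\end{equation}
inside its band, and zero outside. Its kernel decays as $t^{-3/2}$, so
(A1) holds. Its self-energy is $\eta^2\xi\varsigma$, where the frequency
measured from the band center is $\xi(\varsigma+1/\varsigma)$, with
$|\varsigma|\le1$ and ${\rm Im}\,\varsigma\le0$.

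Consider the circuit of Ref.~\cite{LZ}, with $\omega_1=9.5$,
$\omega_2=10.5$, $\omega_c=10$ and $\xi=0.3$ in GHz. At $y_*=0$, we have
${\rm Im}\,d>0$ in the upper half-plane and for real frequencies in
$(8.9,11.1)$. At other real frequencies, $|d|\ge1.1-0.6\eta^2$. Thus
$y_*=0$ is stable for $\eta^2<11/6$, and by continuity so are all
sufficiently small $y_*$. This includes the couplings $\eta=0.5$ and
$\eta=1$ studied there.

Drive the cavity at $\omega_d=\omega_1$, which lies outside the second
band, and take zero temperature. The linear theory gives no stationary
current in waveguide 2. For the Kerr cavity, Eq.~(\ref{Ist}) gives
instead
\begin{equation}
I_2(t)=U^2|y_*|^4\!\int\frac{d\nu}{2\pi}
\frac{J_2(\omega_d+\nu)J(\omega_d-\nu)}{|\mathcal D(\nu)|^2}+o(1)
\end{equation}
as $\ep\to0$, uniformly for $\ep^{-6}\le t\le e^{c/\ep^2}$. The
integrand is positive for $0.4<\nu<0.6$. Two drive photons are converted
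into a pair, and one member of the pair enters the second band.

\subsection{Bistability and the optimal time range}

Now take a single waveguide (\ref{J}) at positive temperature, with
$0<\eta^2<2$ and its band centered at $\omega_d>2\xi$. Then
$\Sigma(0)=-i\kappa_0$ with $\kappa_0=\eta^2\xi$. Choose
\begin{equation}
U>0,\quad\Delta=-2\kappa_0,\quad
\tfrac{50}{27}<U|f_0|^2/\kappa_0^3<2 .
\label{par}
\end{equation}
With $\iota=U|y_*|^2/\kappa_0$, Eq.~(\ref{stat}) becomes
$\iota[(\iota-2)^2+1]=U|f_0|^2/\kappa_0^3$. It has one root in $(2/3,1)$
and one in $(5/3,2)$. Call the corresponding fields $y_1$ and $y_2$.

Both are stable. The band is symmetric, so
\[
\mathcal D(\nu)=\kappa_0^2(\iota-2)(3\iota-2)-[\nu-\Sigma(\nu)]^2 ,
\]
and the first term lies in $(-\kappa_0^2,0)$ for both roots. A zero
would require $\nu-\Sigma$ to be imaginary with modulus less than
$\kappa_0$. But $\nu-\Sigma=\xi[1/\varsigma+(1-\eta^2)\varsigma]$ is
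imaginary only when $\varsigma=-i|\varsigma|$. Its modulus is then
$\xi[1/|\varsigma|-(1-\eta^2)|\varsigma|]\ge\kappa_0$.

Theorem~\ref{t1} therefore shows that each branch survives for a time at
least $e^{c/\ep^2}$. The next theorem gives a converse.

\begin{theorem}\label{t3}
For the cavity (\ref{par}), there are a constant $C_*$ and a family of
drives, all satisfying (A1)--(A3) with the same $\Gamma$ and the same
initial state, with the following property. For any times
$T=T(\ep)\ge e^{C_*/\ep^2}$,
\begin{equation}
\sup_{\rm drives}\|\varrho(T)-\varrho_G(T)\|_1\ge1-o(1)
\quad\text{as }\ep\to0 .
\end{equation}
\end{theorem}

Since $\|\varrho^{(k)}\|_1\le C_k\ep^k$, no finite number of corrections
removes this error. The idea of the proof is that a switching pulse sent
at an unknown time is hidden by the thermal noise. We use the
second-moment method of signal detection theory \cite{Ingster}.

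\begin{proof}
Choose a path $Y(t)$ from $y_1$ at $-\infty$ to $y_2$ at $+\infty$,
such that $\dot Y$ is a Schwartz function with spectrum in
$[-\xi/3,\xi/3]$. Define a pulse $f_{\rm p}$ by
\[
f_0+f_{\rm p}=i\dot Y-\Delta Y-U|Y|^2Y
+i\int_{-\infty}^tg(t-s)Y(s)\,ds .
\]
The self-energy is smooth inside the band, and the cubic term at most
triples the bandwidth. So $\dot f_{\rm p}$ is a Schwartz function with
spectrum in $[-\xi,\xi]$. Both ends of the path solve Eq.~(\ref{stat}),
so $f_{\rm p}(\pm\infty)=0$. Hence $f_{\rm p}$ is itself a Schwartz
function with spectrum in $[-\xi,\xi]$.

Let $\varrho_{\rm in}$ be the vacuum and $y_0=y_1$. Let $f^\infty$ be
the drive (\ref{prep}) for $y_1$, and put
$f^\tau(t)=f^\infty(t)+f_{\rm p}(t-\tau)$. The path $Y(t-\tau)$ solves
Eq.~(\ref{cl}) for data that differ from $(f^\tau,y_1)$ by $o(1)$,
uniformly in $t$, as $\tau\to\infty$. By Proposition~\ref{p1}, the
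drives $f^\tau$ with large $\tau$ and the drive $f^\infty$ satisfy the
assumptions with one $\Gamma$. They form our family. The classical field
at time $T$ is $y_1$ for $f^\infty$, and $y_2+o(1)$ for $f^\tau$ with
$\tau\in[T/4,T/2]$.

The exact state is $\rho^\infty(T)=\E\rho_\zeta$, where $\rho_\zeta$ is
the state for a vacuum waveguide and total drive $f^\infty/\ep+\zeta$.
Adding the pulse is the same as shifting $\zeta$ by
$f_{\rm p}(\cdot-\tau)/\ep$. The noise spectrum $Jn$ is smooth and
positive on the spectrum of the pulse. The Cameron--Martin formula for a
shifted Gaussian measure therefore gives
$\rho^\tau(T)=\E(\mathcal L_\tau\rho_\zeta)$. The densities
$\mathcal L_\tau$ have mean one and satisfy
\begin{align*}
\E\,\mathcal L_\tau\mathcal L_{\tau'}
&=\exp\big[2\,{\rm Re}\,k(\tau-\tau')/\ep^2\big],\\
k(\tau)&=\int\frac{d\nu}{2\pi}
\frac{|\hat f_{\rm p}(\nu)|^2\,e^{i\nu\tau}}{(Jn)(\omega_d+\nu)} .
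\end{align*}
The function $k$ is Schwartz, and $|k|\le k(0)$. Let a bar denote the
average over $\tau\in[T/4,T/2]$. Then
\[
\|\bar\rho(T)-\rho^\infty(T)\|_1^2\le\E\bar{\mathcal L}^2-1
\le\frac{8\,e^{2k(0)/\ep^2}}{\ep^2T}\int|k(\tau)|\,d\tau .
\]
This tends to zero if $C_*=3k(0)$.

Finally, let $\Pi$ project the quadrature along $y_2-y_1$ onto the
half-line beyond the midpoint of $y_1/\ep$ and $y_2/\ep$. The states
$\varrho_G$ have uniformly bounded second moments. By Chebyshev's
inequality, the approximate state $\hat D\varrho_G\hat D^\dagger$ gives
$\Pi$ probability $o(1)$ for $f^\infty$, and probability $1-o(1)$ for
each $f^\tau$. The exact probabilities for $\rho^\infty$ and $\bar\rho$
differ by $o(1)$. So for some drive the probability is wrong by at least
$\frac12-o(1)$, and the trace-norm error is at least twice that.
\end{proof}

\section{SUMMARY AND PROSPECTIVE}

We have extended the master equation and the photocurrent formula for
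linear photonic networks to networks with Kerr interactions. No Born or
Markov approximation is used. The errors are $O(\bar n^{-1/2})$ and can
be reduced to any power of $1/\bar n$. The bounds hold up to times
$e^{c\bar n}$, and a bistable cavity at positive temperature shows that
this range is optimal up to the value of $c$.

The theory rests on the classical stability condition (A3). It does not
cover self-pulsing or chaotic motion. It also does not cover couplings
that create a localized mode outside the bands, such as $\eta=2$ in the
circuit of Sec.~V\,B, where the response does not decay. The constants
depend on the size of the network and have not been optimized. It
remains to determine the exact switching exponent in the presence of
memory, and to prove a converse at zero temperature, where the argument
for Theorem~\ref{t3} does not apply.

\appendix

\section{Existence of the dynamics and a photon number bound}

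Fix a noise sample, and let $\mathcal N$ be the total photon number of
the resonators and the vacuum waveguides. The Hamiltonian (\ref{H})
consists of a drive $F=f/\ep+\sum_\alpha\zeta_\alpha$ and a part that
conserves $\mathcal N$. The latter is bounded and norm-continuous on each
eigenspace of $\mathcal N$, so it has a unitary propagator.

The drive changes $\mathcal N$ by one. On an $n$-photon vector, the
$k$th term of the Dyson series in the drive has norm at most
\[
\frac1{k!}\Big(2\int_0^t|F|\Big)^k\sqrt{\frac{(n+k)!}{n!}} .
\]
The series converges, even after multiplication by any power of
$\mathcal N$, and it defines the evolution. Only the drive fails to
commute with $\mathcal N$, so
\[
\Big|\frac{d}{dt}\langle(\mathcal N+1)^m\rangle\Big|
\le C_m|F|\,\langle(\mathcal N+1)^m\rangle^{1-1/2m}.
\]
Thus $\langle(\mathcal N+1)^m\rangle^{1/2m}$ grows by at most
$C_m\int_0^t|F|$. This extends by continuity to initial vectors with
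finite moments. By (A2) its initial value is at most $C_m/\ep$, and by
(A1) $\E|\zeta_\alpha(t)|^{2m}\le C_m$. Averaging over the noise gives
$\langle(\mathcal N+1)^m\rangle\le C_m[(1+t)/\ep]^{2m}$.

The displacements of $a$ and $b_\alpha$ are $O(1/\ep)$. Hence every
product $O$ of $m$ quadratures of $a(t)$ and $b_\alpha(t)$ satisfies
\begin{equation}
\|O\Phi(t)\|\le C_m[(1+t)/\ep]^m .
\label{crude}
\end{equation}
Displacements preserve the finiteness of all photon number moments. So
does the Bogoliubov evolution generated by $H_2$, by Gronwall's
inequality. Thus $\Phi(t)$ lies in the domain of all products of linear
fields, which justifies the use of Eq.~(\ref{Phi}) in Sec.~III.

\section{Proof of the stability criteria}

The two bounds on $R$ in (A3) are equivalent, up to constants, to one
property of Eq.~(\ref{lin}) with an added force. For every starting
time, the solution must be bounded by a constant times the sum of its
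initial size and the supremum of the force.

\emph{Comparison.} Suppose that $R_0$ obeys both bounds with constant
$\Gamma_0$. Change the instantaneous coefficients of Eq.~(\ref{lin}) by
a real-linear map of norm at most $D_0$ everywhere, and at most
$1/(2\Gamma_0)$ outside an interval $\mathcal I$. Let $\mathcal M(t)$ be
the running supremum of a solution of the changed equation, and let
$\mathcal M_0$ bound the unchanged solution with the same data.
Variation of constants gives
\[
\mathcal M(t)\le\mathcal M_0+\tfrac12\mathcal M(t)
+\Gamma_0D_0\int_{\mathcal I\cap[s,t]}\mathcal M(\tau)\,d\tau .
\]
By Gronwall's inequality,
$\mathcal M\le2\mathcal M_0e^{2\Gamma_0D_0|\mathcal I|}$. So the changed
equation also satisfies the two bounds.

\emph{Part (i).} If the data change by at most $\epsilon'$, the change
$\phi$ of the solution satisfies
$\sup|\phi|\le C\epsilon'+C\sup|\phi|^2$ as long as $|\phi|\le1$. For
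small $\epsilon'$, continuity in time gives $|\phi|\le2C\epsilon'$ at
all times. The coefficients $A$ and $B$ then change by $O(\epsilon')$,
and the comparison applies with $\mathcal I$ empty.

\emph{Part (ii).} We use the theorem of Grossman and Miller
\cite{GM,GLS}. For an integrable matrix kernel $K$, the fundamental
solution of $\dot\phi=A_0\phi+\int_0^tK(t-s)\phi(s)ds$ is integrable if
and only if $\det[\lambda-A_0-\hat K(\lambda)]\ne0$ for
${\rm Re}\,\lambda\ge0$, where $\hat K$ is the Laplace transform. The
derivative of the fundamental solution is then integrable too, so the
solution is bounded and tends to zero. Thus a stable $y_*$ satisfies
(A3). The comparison extends this to any bounded path that converges
to $y_*$.

For the path $Y(t-\tau)$, compare on $t\le\tau$ with the limit at
$-\infty$. The exceptional interval has a length independent of $\tau$.
On $t\ge\tau$, the memory of earlier times acts as a bounded force,
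because $g$ is integrable. A second comparison, with the limit at
$+\infty$, completes the proof.

\end{document}
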